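\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\vp}{\varphi}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{{\bf A short proof of the Duembgen--Rogers theorem on the
extrema of a stopped random walk.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duembgen and Rogers determined which joint laws can arise for the
minimum, final value, maximum and signature of a stopped simple
symmetric random walk. The answer is a family of linear inequalities,
and most of the work lies in showing that they suffice. We give a
short, self-contained proof. The walk is stopped greedily, by the
filling scheme. If some state were left short of its target mass, then
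one of the inequalities would be an equality for the stopped law, and
would fail for the target law.
\end{abstract}

\section{Introduction.}\label{intro}
Let $(\xi_t,\sF_t)_{t\in\Z^+}$ be a simple symmetric random walk on the
integers\footnote{In \cite{DR} the mesh is an arbitrary $h>0$. Dividing
space and time by $h$ reduces both the problem and the conditions to the
case $h=1$.} with $\xi_0=0$. Write $H_x$ for the time of its first visit
to $x$, which is almost surely finite, and $I_t$, $S_t$ for its minimum
and maximum up to time $t$. The {\em signature} $\sigma_t$ tells us
which of these two records is the more recent: it is $+1$ if
$H_{I_t}<H_{S_t}$, and $-1$ otherwise. The process
\[
Z_t\equiv(I_t,\xi_t,S_t,\sigma_t)
\]
starts at $(0,0,0,-1)$ and moves in the countable set
$\sX\equiv(-\Z^+)\times\Z\times\Z^+\times\{-1,+1\}$. Which probabilities
on $\sX$ are the law of $Z_T$ for an almost-surely finite stopping
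time~$T$?

Duembgen \& Rogers \cite[Theorem 2.2]{DR} answered this question, and
applied the answer to robust hedging. They were extending the work of
Rogers \cite{R1} on the maximum and terminal value of a martingale; for
related sharp bounds on double-barrier probabilities, see Cox \&
Ob\l\'oj \cite{CO}. The proof of sufficiency in \cite{DR}, the only one
we know of, places the walk inside a Brownian motion. It stops at
randomized barriers set at conditional means, and then recovers the
conditional laws by Skorokhod embedding. An induction shows that the
barrier probabilities are the right ones, and its main step is a long
calculation checking that certain expressions in the target law obey the
same recursion as the hitting probabilities of the stopped walk.

We shall use instead the {\em filling scheme}, which stops at each state
as much mass as the target law still has room for. This rule comes from
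Chacon \& Ornstein \cite{ChO}, and Rost \cite{Rost1,Rost2} used it to
describe the stopping distributions of general Markov processes.
Ob\l\'oj \cite{Ob} surveys that theory, including its application by
Roynette, Vallois and Yor to another enlarged process, Brownian motion
together with its local time. We borrow only the rule and two immediate
properties of it, which are proved below; none of the general criteria
for its success is needed. The point of this note is that these two
properties, combined with the identity which proves necessity, already
give sufficiency. The Brownian motion, the Skorokhod embedding and the
recursion all disappear, and the stopping probabilities never have to be
evaluated.

Section \ref{main} sets out the conditions. In Section \ref{nec} we
derive the identity, by the optional sampling argument of \cite{DR}, and
in Section \ref{suff} we construct the stopping time and prove the
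theorem.

\section{The main result.}\label{main}
As in \cite{DR}, the filtration may carry extra randomness, provided
that $\xi$ remains a random walk with respect to it. For a stopping time
$T$, {\em finite or not}, put
\[
\mu_T(z)\equiv P(T<\infty,\;Z_T=z),\qquad z\in\sX.
\]

\begin{definition}
A probability $m$ on $\sX$ is {\em consistent} if $m=\mu_T$ for some
stopping time $T$. (Since $m$ has mass one, such a $T$ is almost surely
finite.)
\end{definition}

Denote the coordinates on $\sX$ by $(I,X,S,\sigma)$, call $S-I$ the
{\em range} of a state, and write $m(f;A)$ for $\int_A f\,dm$.
Let $m$ be a finite measure carried by $\{I\le X\le S\}$. For
$a,b\in\Z^+$ with $a+b>0$, we follow \cite{DR} in setting
\begin{align*}
\vp^m_+(a,b)&\equiv\frac{a-m(a+X;\,S<b,\,I>-a)}{a+b},\\
\vp^m_-(a,b)&\equiv\frac{b-m(b-X;\,S<b,\,I>-a)}{a+b},\\
\psi^m_+(a,b)&\equiv\vp^m_+(a+1,b)-\vp^m_+(a,b),\\
\psi^m_-(a,b)&\equiv\vp^m_-(a,b+1)-\vp^m_-(a,b).
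\end{align*}
Observe that {\em $\psi^m_\pm(a,b)$ involve $m$ only on states of range
less than $a+b$.} With $A_\pm\equiv\{I=-a,\,S=b,\,\sigma=\pm1\}$, the
conditions of Duembgen and Rogers are
\begin{equation}\label{cond}
m(b+1-X;A_+)\le\psi^m_+(a,b),\qquad
m(a+1+X;A_-)\le\psi^m_-(a,b).
\end{equation}

\subsection{Necessity.}\label{nec}
The slack in \eqref{cond} comes from paths which set a record on one
side, and then cross the whole range to set their next record on the
other side. The calculation is essentially that of
\cite[Propositions 1 and 2]{DR}, but it is important for us that $T$ may
be infinite.

\begin{proposition}\label{slack}
Let $T$ be any stopping time, let $\mu=\mu_T$, and let $a,b\in\Z^+$ with
$a+b>0$. Then
\begin{align}
\psi^\mu_+(a,b)&=\mu(b+1-X;A_+)+(a+b+2)P(C_+),\label{id+}\\
\psi^\mu_-(a,b)&=\mu(a+1+X;A_-)+(a+b+2)P(C_-),\label{id-}
\end{align}
where
\begin{align*}
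C_+&\equiv\{H_{-a}<H_b<H_{-a-1}\le T\wedge H_{b+1}\},\\
C_-&\equiv\{H_b<H_{-a}<H_{b+1}\le T\wedge H_{-a-1}\}.
\end{align*}
In particular, every consistent law satisfies \eqref{cond}.
\end{proposition}

\noindent{\sc Proof.}
The martingale $a+\xi$ is bounded up to time $T\wedge H_{-a}\wedge H_b$,
and optional sampling at that time gives
\[
a=(a+b)\,P(H_b\le T,\;H_b<H_{-a})+\mu(a+X;\,S<b,\,I>-a).
\]
So the probability appearing here is $\vp^\mu_+(a,b)$. Subtracting it
from the same probability with $a+1$ in place of $a$, we obtain
\[
\psi^\mu_+(a,b)=P(B),\qquad
B\equiv\{H_b\le T,\;H_{-a}<H_b<H_{-a-1}\}\in\sF_{H_b}.
\]
Now put $\rho\equiv H_{-a-1}\wedge H_{b+1}$. By the definition of the
signature,
\begin{equation}\label{block}
Z_t\in A_+\quad\Longleftrightarrow\quad H_{-a}<H_b\le t<\rho.
\end{equation}
On $B$, the bounded martingale $M_t\equiv b+1-\xi_{t\wedge T\wedge\rho}$
equals $1$ at time $H_b$, so $P(B)=E(M_\infty;B)$. Split $B$ into three
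parts. The part where $T<\rho$ is $\{T<\infty,\,Z_T\in A_+\}$, by
\eqref{block}, and there $M_\infty=b+1-\xi_T$. The part where
$\rho=H_{-a-1}\le T$ is $C_+$, and there $M_\infty=a+b+2$. On the rest,
$\rho=H_{b+1}\le T$ and $M_\infty=0$. This proves \eqref{id+}, and the
same argument for $-\xi$ proves \eqref{id-}.
\hfill$\square$

\subsection{Sufficiency.}\label{suff}
Following Rost \cite{Rost1}, think of each state $z$ as a hole of
capacity $m(z)$, which lets nothing pass until it is full.

\begin{proposition}\label{fill}
For any probability $m$ on $\sX$ there is a stopping time $T$, possibly
infinite, such that
\begin{itemize}
\item[(i)] $\mu_T\le m$;
\item[(ii)] if $\mu_T(z)<m(z)$, then $P(T>t,\;Z_t=z)=0$ for every $t$.
\end{itemize}
\end{proposition}

\noindent{\sc Proof.}
Take independent uniform variables $U_0,U_1,\ldots$ on $(0,1)$,
independent of $\xi$, and let $\sF_t$ be generated by
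$(\xi_u,U_u)_{u\le t}$. We define the events $\{T=t\}\in\sF_t$ one after
another. Those already defined before time $t$ determine the mass
arriving at $z$ and the room left there,
\[
q_t(z)\equiv P(T\ge t,\;Z_t=z),\qquad
r_t(z)\equiv m(z)-P(T<t,\;Z_T=z).
\]
On $\{T\ge t\}$, declare that $T=t$ if $U_t\,q_t(Z_t)<r_t(Z_t)$.
Provided $r_t\ge0$, this stops mass $q_t(z)\wedge r_t(z)$ at $z$, and so
\[
r_{t+1}(z)=\bigl(r_t(z)-q_t(z)\bigr)^+,\qquad
P(T>t,\;Z_t=z)=\bigl(q_t(z)-r_t(z)\bigr)^+.
\]
Since $r_0=m$, all the $r_t$ are non-negative. They decrease to
$m-\mu_T$, which gives (i). If $\mu_T(z)<m(z)$, then for every $t$ the
first of the two positive parts above is non-zero, so the second
vanishes. This is (ii).
\hfill$\square$

\begin{theorem}[Duembgen \& Rogers]\label{thm}
A probability $m$ on $\sX$ is consistent if and only if
\begin{equation}\label{supp}
m(I\le X\le S)=1,\qquad m(I=S=0,\;\sigma=+1)=0,
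\end{equation}
and \eqref{cond} holds for all $a,b\in\Z^+$ with $a+b>0$.
\end{theorem}

\noindent{\sc Proof.}
A consistent law satisfies \eqref{supp} by the definition of $Z$, and
\eqref{cond} by Proposition \ref{slack}.

Conversely, let $m$ satisfy \eqref{supp} and \eqref{cond}. Take $T$ from
Proposition \ref{fill}, and write $\mu=\mu_T\le m$. If $\mu\ne m$,
choose a state $z=(-a,x,b,s)$ of least range among those with
$\mu(z)<m(z)$. By (ii), the process almost surely does not visit $z$
strictly before time $T$.

Since $m(z)>0$, we have $-a\le x\le b$. Also $a+b>0$: otherwise $z=Z_0$
by \eqref{supp}, so that $T=0$ almost surely and $\mu(z)=1\ge m(z)$.
Suppose that $s=+1$.

On the event $C_+$, the walk descends from $b$ to $-a-1$ by unit steps
between the times $H_b$ and $H_{-a-1}$. It is therefore at $x$ at some
time $t$ with $H_b\le t<H_{-a-1}$. For this $t$ we have $t<T$, and
$Z_t=z$ by \eqref{block}. Hence $P(C_+)=0$, and we deduce that
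\begin{equation}\label{contra}
\psi^m_+(a,b)\;=\;\psi^\mu_+(a,b)\;=\;\mu(b+1-X;A_+)\;<\;m(b+1-X;A_+).
\end{equation}
Indeed, the first equality holds because $m$ and $\mu$ agree on states
of range less than $a+b$, and the second is \eqref{id+}. The inequality
holds because $m-\mu$ is a non-negative measure charging $z\in A_+$,
while $b+1-X\ge1$ $m$-almost everywhere on $A_+$.

But \eqref{contra} contradicts \eqref{cond}. If $s=-1$, we reach a
contradiction in the same way from $C_-$ and \eqref{id-}. So $\mu_T=m$,
and $m$ is consistent.
\hfill$\square$

\bigskip\noindent
{\sc Remarks.} (i) In \cite{DR}, the first inequality of \eqref{cond} is
displayed as
\[
\frac{m(A_+)}{\psi^m_+(a,b)}\le\frac{1}{b+1-m(X\,|\,A_+)},
\]
to be cross-multiplied when $\psi^m_+(a,b)=0$, and likewise for the
second. This follows from \eqref{cond}, but it looks weaker, because it
is automatically true when $\psi^m_+(a,b)<0$. The proof above covers
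this form as well. In \eqref{contra} we have $m(A_+)>0$ and
$\psi^m_+(a,b)\ge0$, so the displayed inequality is also contradicted.

\medskip\noindent
(ii) The second part of \eqref{supp} only records the convention
$\sigma_0=-1$. It is tacit in \cite{DR}, and takes the place of
\eqref{cond} at $a=b=0$, where the formulae for $\vp^m_\pm$ read $0/0$.
It cannot be omitted, since the other conditions do not distinguish the
unit mass at $Z_0$ from the unit mass at the unreachable state
$(0,0,0,+1)$.

\end{document}
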